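\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\dlog}{d\!\log}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\lt}{\tilde\lambda}

\begin{document}

\title{The Leading Singularity At All Loops And Beyond The Planar Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized unitarity cuts of ${\cal N}=4$ super Yang-Mills have only logarithmic singularities and no poles at infinite loop momentum. This holds for any number of loops and particles, any helicities and any gauge group, for planar and non-planar cuts alike. It establishes on cuts the conjecture of arXiv:1410.0354, whose most extensive non-planar test covered MHV amplitudes through three loops. We in fact prove a stronger property: an $L$-loop cut stays logarithmic when multiplied by any minor of the $4\times L$ matrix of loop momenta. It follows that the leading singularity method of arXiv:0803.1988, with elliptic and higher dimensional periods included, determines cuts at every loop order. An ansatz reproduces a cut if and only if its coefficients solve a finite linear system whose contours lie at finite momenta and whose homogeneous part is independent of helicity and color. We also show that the cuts of ${\cal N}=8$ supergravity are logarithmic at finite loop momenta.
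\end{abstract}

\maketitle

\section{Introduction}

The analytic $S$-matrix program aimed to reconstruct amplitudes from their singularities \cite{ELOP}. In perturbative gauge theory this aim is realized by the unitarity method \cite{BDDK}, where an ansatz of loop integrals is compared with products of tree amplitudes. The comparison is simplest on contours that fix all the loop momenta \cite{BCF,BC}. The residues on such contours are the leading singularities.

Cachazo \cite{Cachazo} proposed that in ${\cal N}=4$ super Yang-Mills (SYM) each leading singularity should be matched separately, and that the resulting linear equations determine the amplitude. He observed that helicities enter only the inhomogeneous terms, and he carried out the method for five particles at two loops. Other examples followed \cite{CSV}, and the proposal was formulated as an all-loop conjecture in \cite{ACK}.

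Much has been learned since then. Planar integrands obey an all-loop recursion \cite{allloop,Grass} and are known in local form for any multiplicity through three loops \cite{prescriptive}. At two loops there is a planar representation that matches every cut individually \cite{Bourjaily}, and the non-planar MHV and six-particle integrands have been built from leading singularities \cite{BHLMT}. It has also become clear that residues at points cannot always suffice. The ten-particle double box has an elliptic cut \cite{CHL}, whose periods must be counted among the leading singularities \cite{elliptic}.

Even in this broader form, the method depends on two properties of the theory. Cuts should have no higher order poles, since periods do not detect total derivatives. They should also have no poles at infinite loop momentum, since otherwise contours at finite momenta miss information. The second property is the multi-loop version of the absence of triangles.

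Arkani-Hamed, Bourjaily, Cachazo and Trnka \cite{ABCT} conjectured that both properties hold to all orders beyond the planar limit. The conjecture was verified for four particles through three loops and for five particles at two loops, with partial evidence at higher orders \cite{ABCT,BHLST,BHLST2}. Since there is no canonical non-planar integrand, its invariant content is a statement about cuts. In this form, Bourjaily, Herrmann and Trnka \cite{BHT} verified the absence of residues at infinity for all MHV amplitudes through three loops.

More was known for diagrams with only cubic vertices, whose measure is a product of $\dlog$'s of edge variables \cite{Grass,ABCPT}. The absence of poles at infinity for these diagrams is stated in \cite{BOT}, on the grounds that their poles correspond to erasing edges. The measure is, however, multiplied by delta functions that depend on the edge variables. For this reason logarithmic behavior in momentum space was claimed in \cite{BHLST} only for MHV and next-to-MHV diagrams.

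In this paper we prove both properties for all cuts into tree amplitudes. They follow from a single stronger statement:
\begin{equation}
\Omega,\qquad \ell_i^\mu\,\Omega,\qquad
\ell_i^{[\mu}\ell_j^{\nu]}\,\Omega,\qquad
\ell_i^{[\mu}\ell_j^{\nu}\ell_k^{\rho]}\,\Omega,\qquad
\ell_i^{[\mu}\ell_j^{\nu}\ell_k^{\rho}\ell_l^{\sigma]}\,\Omega
\end{equation}
are all logarithmic, where $\Omega$ is any cut and the $\ell$'s are its loop momenta. We then use this to prove that leading singularities determine every cut.

The proof uses the description of tree superamplitudes as differential forms, due to He and Zhang \cite{HZ}. In this language the sum over the supermultiplet on an edge is exactly the Jacobian of the four equations that glue the edge. This cancellation between bosons and fermions is familiar from the gluing of Grassmannian integrals \cite{BMS,Grass}. We use it to write a cut as a residue of a product of $\dlog$'s. The main new step is an identity that trades loop momenta for one-forms built from the external spinors alone. Such one-forms cannot produce singularities in the loop variables.

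In section II we give our definitions and the known facts we use. Section III treats trees and a one-loop example. Section IV contains the main theorem and its proof. In section V we derive the linear equations. In section VI we apply the theorem to multi-particle cuts and exhibit cases where its bounds are attained. Section VII deals with supergravity, and section VIII contains our conclusions.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item Momenta are complex and four dimensional. A null momentum is $p^{a\dot a}=\lambda^a\lt^{\dot a}$, and an index $\mu$ abbreviates the pair $(a,\dot a)$.

\item Delta functions are holomorphic, that is, they are instructions to take residues. The symbol $\doteq$ means equality up to a non-zero numerical constant.

\item $K_m$ is the variety of spinors of $m$ outgoing particles that conserve momentum. It has dimension $4m-4$ and carries the top form
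\begin{equation}
\nu_m=d^{2m}\lambda\; d^{2m}\lt\;\delta^4\Big(\sum_i\lambda_i\lt_i\Big).
\end{equation}
For $m=3$ there are two components, and $K_3$ means the one that supports the amplitude under discussion.

\item $A_{m,k}$ is the color-ordered tree superamplitude of degree $4k$ in the Grassmann variables $\tilde\eta_i^A$, without the momentum conserving delta function.

\item There are $n\geq 4$ external particles. Their spinors are generic, meaning that they avoid a proper algebraic subset of $K_n$ which may depend on the diagram.
\end{itemize}

\subsection{Cuts}

Consider a connected graph with $n$ external legs, $I$ internal edges and $L$ loops, whose vertices have valence at least three. It need not be planar. Choose $L$ edges whose removal leaves a tree, and use their momenta $\ell_1,\ldots,\ell_L$ as loop momenta. At each vertex $v$ place a tree superamplitude $A_v$, with any cyclic ordering and any degree.

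A {\it cut} is an irreducible component $X\subset\mathbb{C}^{4L}$ of the solutions of the $I$ equations $\ell_e^2=0$, such that at a generic point of $X$
\begin{itemize}
\item[(i)] the differentials $d(\ell_e^2)$ are linearly independent, and
\item[(ii)] each $A_v$ is defined and holomorphic.
\end{itemize}
The cut has dimension $d=4L-I$ and carries the rational $d$-form
\begin{equation}
\Omega_X=F\;\Res_X\frac{d^{4L}\ell}{\prod_e\ell_e^2},
\qquad F=\sum_{\rm states}\prod_v A_v .
\label{eq:cut}
\end{equation}
Conditions (i) and (ii) say that the two factors in (\ref{eq:cut}) exist. They exclude, for example, singular forward limits. Nothing is assumed at special points of $X$. In particular, the composite singularities that come from Jacobians \cite{BC,Cachazo} appear as further residues of $\Omega_X$.

For any gauge group, a color-dressed cut is a linear combination of the forms (\ref{eq:cut}) with constant coefficients. Our results are linear in $\Omega_X$, so it is enough to study one term. Statements about $\Omega_X$ apply to each component of its expansion in the external Grassmann variables.

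\subsection{Logarithmic Forms}

By a {\it divisor} of an irreducible variety $X$ we mean an irreducible hypersurface in any smooth variety birational to $X$. This includes hypersurfaces at infinity and the exceptional divisors of blow-ups, which describe correlated limits of several variables.

A rational top form is {\it logarithmic} if it has at most a simple pole on every divisor. A form on a cut has a {\it pole at infinity} if it has a pole on a divisor where some $\ell_j^\mu$ also has a pole.

We need three standard facts \cite{Hironaka,Deligne}.

{\bf (F1)} Finitely many non-zero rational functions and forms on $X$ admit a {\it good model} $(\bar X,B)$. Here $\bar X$ is smooth, projective and birational to $X$, and $B$ is a divisor with simple normal crossings. Outside $B$ the forms are holomorphic and the functions are holomorphic and non-zero. Any given divisor can be made a component of $B$, and any given rational map to a projective variety can be made holomorphic.

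{\bf (F2)} A top form that is holomorphic outside $B$ is logarithmic if and only if it has at most simple poles on $B$. Indeed, where $B=\{y_1\cdots y_s=0\}$ such a form is $\dlog y_1\wedge\cdots\wedge\dlog y_s$ times a holomorphic form, and this has at most simple poles after any blow-up. The same local expression shows that residues of logarithmic forms are logarithmic.

{\bf (F3)} A non-zero logarithmic top form on $\bar X\setminus B$ has a non-zero cohomology class. Hence it has a non-zero period on some compact cycle.

We reserve the name {\it $\dlog$ form} for an integer combination of products $\dlog f_1\wedge\cdots\wedge\dlog f_p$ of rational functions, in any degree $p$. For top forms this is more restrictive than being logarithmic. The holomorphic differential on an elliptic curve is logarithmic but is not a $\dlog$ form.

The residue of a $\dlog$ form $\Xi$ on a divisor $y=0$ is again a $\dlog$ form. To see this, write $f_j=y^{n_j}u_j$ with $u_j$ finite and non-zero at a generic point of the divisor. Then
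\begin{equation}
\Xi=\dlog y\wedge\Xi'+\Xi'',\qquad \Res\Xi=\Xi'|_{y=0},
\label{eq:tame}
\end{equation}
where $\Xi'$ and $\Xi''$ are $\dlog$ forms in the $u_j$.

\subsection{Tree Amplitudes}

Our only dynamical input for SYM is the BCFW recursion \cite{BCFW,ACK}, in the form given in \cite{Grass}. It expresses every tree superamplitude as a finite sum,
\begin{eqnarray}
A_{m,k}\,\delta^4\Big(\sum_i\lambda_i\lt_i\Big)
&=&\sum_{\rm terms}\pm\int\prod_{s=1}^{2m-4}\frac{d\alpha_s}{\alpha_s}\;
\prod_{j\notin N}\delta^2\Big(\lambda_j-\sum_{i\in N}\lambda_i c_{ij}\Big)\nonumber\\
&&\times\prod_{i\in N}\delta^2\Big(\lt_i+\sum_{j\notin N}c_{ij}\lt_j\Big)\,
\delta^{0|4}\Big(\tilde\eta_i+\sum_{j\notin N}c_{ij}\tilde\eta_j\Big).
\label{eq:bcfw}
\end{eqnarray}
In each term $N$ is a set of $k$ legs, and the $c_{ij}$ are rational functions of the $\alpha_s$ alone. For generic kinematics the bosonic constraints have exactly one solution, so each $\alpha_s$ becomes a rational function on $K_m$.

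We take the $\alpha_s$ to be the bridge coordinates of \cite{Grass}, each of which is the coefficient with which one column of a matrix is added to another. Rescaling the columns rescales these coefficients. Therefore each $\alpha_s$ has a definite integer weight under each little group scaling $(\lambda_i,\lt_i)\to(t\lambda_i,t^{-1}\lt_i)$.

\section{Tree Level And One Loop}

\subsection{Trees As Differential Forms}

Following \cite{HZ}, associate to (\ref{eq:bcfw}) the $\dlog$ form on $K_m$
\begin{equation}
\Psi=\sum_{\rm terms}\pm\;\dlog\alpha_1\wedge\cdots\wedge\dlog\alpha_{2m-4}.
\label{eq:psi}
\end{equation}
We derive three properties of $\Psi$.

First we recover the amplitude from it. Denote $(\tilde\eta_i^1,\tilde\eta_i^2)$ by $\eta_{ia}$, and Fourier transform $(\tilde\eta_i^3,\tilde\eta_i^4)$ to variables $\chi_{i\dot a}$. Up to a sign, the fermionic delta functions in (\ref{eq:bcfw}) become
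\begin{equation}
\prod_{i\in N}\delta^{0|2}\Big(\eta_i+\sum_j c_{ij}\eta_j\Big)
\prod_{j\notin N}\delta^{0|2}\Big(\chi_j-\sum_i\chi_i c_{ij}\Big).
\label{eq:ferm}
\end{equation}
Let Grassmann variables anticommute with one-forms, and define
\begin{equation}
\beta=\sum_{i=1}^m\left(\eta_{ia}\,d\lambda_i^a+\chi_{i\dot a}\,d\lt_i^{\dot a}\right).
\end{equation}
The bosonic constraints of a given term imply that, modulo the $d\alpha_s$,
\begin{equation}
\beta=\sum_{i\in N}\Big(\eta_i+\sum_j c_{ij}\eta_j\Big)\cdot d\lambda_i
+\sum_{j\notin N}\Big(\chi_j-\sum_i\chi_i c_{ij}\Big)\cdot d\lt_j .
\end{equation}
Hence, modulo the $d\alpha_s$ and up to a sign, $\beta^{2m}/(2m)!$ equals (\ref{eq:ferm}) times $\prod_{i\in N}d^2\lambda_i\prod_{j\notin N}d^2\lt_j$. The same product results from multiplying the delta functions on the right of (\ref{eq:bcfw}) by $d^{2m}\lambda\,d^{2m}\lt$. Absorbing the signs in (\ref{eq:psi}), we obtain
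\begin{equation}
A_{m,k}\;\nu_m=\big[\Psi\wedge e^{\beta}\big]_{\rm top},
\label{eq:tree}
\end{equation}
where the subscript selects the part of form degree $4m-4$.

Second, consider the four one-forms
\begin{equation}
\vartheta^{a\dot a}=\sum_{i=1}^m\lt_i^{\dot a}\,d\lambda_i^a .
\label{eq:theta}
\end{equation}
Substituting $\lambda_j=\sum_i\lambda_ic_{ij}$ gives
\begin{equation}
\vartheta=\sum_{i\in N}\Big(\lt_i+\sum_j c_{ij}\lt_j\Big)d\lambda_i
+\sum_{i,j}\lambda_i\lt_j\,dc_{ij}
=\sum_{i,j}\lambda_i\lt_j\,dc_{ij}.
\end{equation}
This lies in the span of the $d\alpha_s$, so its wedge product with the corresponding term of (\ref{eq:psi}) vanishes. Since this is true for every term,
\begin{equation}
\vartheta^\mu\wedge\Psi=0 .
\label{eq:ward}
\end{equation}
This is the supersymmetry Ward identity written for forms.

Third, let $\iota_i$ denote contraction with the little group generator $\lambda_i\cdot\partial/\partial\lambda_i-\lt_i\cdot\partial/\partial\lt_i$, which is tangent to $K_m$. Then
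\begin{equation}
\iota_i\,\vartheta^\mu=p_i^\mu,\qquad \iota_i\,\dlog\alpha_s\in\mathbb{Z}.
\label{eq:iota}
\end{equation}
By the second relation, any number of contractions of $\Psi$ gives a $\dlog$ form.

Applying $\iota_i$ to (\ref{eq:ward}) we find
\begin{equation}
p_i^\mu\,\Psi=\vartheta^\mu\wedge\iota_i\Psi .
\label{eq:key}
\end{equation}
This identity is what controls large loop momenta. When trees are glued, the internal legs cancel in the sum of the $\vartheta$'s, so a loop momentum is traded for a one-form in the external spinors.

\subsection{Four Particles At One Loop}

To see this at work, take the triple cut $\ell^2=(\ell-k_1)^2=(\ell+k_4)^2=0$ of the four-particle amplitude, on the branch $\ell=z\lambda_1\lt_4$. The two cubic vertices perform the BCFW shift $\lt_1\to\lt_1-z\lt_4$, $\lambda_4\to\lambda_4+z\lambda_1$ on the remaining tree. The Parke-Taylor formula gives
\begin{equation}
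\Omega_X\doteq A_4^{\rm tree}\,\frac{dz}{z\,(1-z/z_0)},
\qquad z_0=\frac{\langle 3,4\rangle}{\langle 1,3\rangle}=\frac{[1,2]}{[4,2]}.
\label{eq:triple}
\end{equation}
The pole at $z_0$ is one of the two leading singularities used in \cite{Cachazo}. There is no pole at $z=\infty$, and $\ell^\mu\Omega_X$ has only a simple pole there.

In terms of forms, this cut is represented by $\dlog z\wedge\hat\Psi$, where the hat denotes shifted spinors. A direct substitution in (\ref{eq:theta}) gives $\hat\vartheta^\mu=\vartheta^\mu+\ell^\mu\,\dlog z$. Since $\hat\vartheta^\mu\wedge\hat\Psi=0$,
\begin{equation}
\ell^\mu\;\dlog z\wedge\hat\Psi=-\,\vartheta^\mu\wedge\hat\Psi .
\end{equation}
On the right, $z$ appears only inside $\dlog$'s. This explains why inserting $\ell^\mu$ does not create a double pole.

Note that $\ell^\mu\ell^\nu\Omega_X$ does have a double pole at infinity. Arbitrary products of loop momenta therefore cannot be allowed in a general statement, but antisymmetric ones can.

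\section{Cuts At Any Loop Order}

\begin{theorem}
Let $X$ be any cut of ${\cal N}=4$ SYM. Let $\Delta$ be any $r\times r$ minor of the $4\times L$ matrix $(\ell_j^\mu)$, where $0\leq r\leq\min(4,L)$ and $\Delta=1$ for $r=0$. Then $\Delta\,\Omega_X$ is logarithmic. In particular, $\Omega_X$ and all its iterated residues are logarithmic and have no poles at infinity.
\end{theorem}

In the proof we let the external spinors vary, and fix them only in the last step.

\subsection{Gluing The Vertices}

Give every vertex its own independent spinors, and let ${\cal K}=\prod_v K_v$ be the product of the kinematic spaces of the vertices. An internal edge $e$ has two ends $h$ and $h'$. It is glued by setting to zero the four functions
\begin{equation}
\lambda_h^a-\lambda_{h'}^a,\qquad \lt_h^{\dot a}+\lt_{h'}^{\dot a}.
\label{eq:g}
\end{equation}
Call all these functions $g_1,\ldots,g_{4I}$. A point of $\{g=0\}$ consists of external spinors in $K_n$, a solution of the cut equations, and a factorization $\ell_e=\lambda_h\lt_h$ for every edge.

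Consider such a point over a generic point of $X$. We claim that the $g_s$ and the total momenta $P_v$ of the vertices have independent differentials there. The $g_s$ are independent linear functions of the spinors, so we may impose them first. Condition (i) implies $\ell_e\neq0$, so the map from the spinors of an edge to the null cone is a submersion. It is therefore enough to show that the $P_v$ and the $\ell_e^2$ are independent as functions of unconstrained edge momenta and external spinors. The equations $P_v=0$ are independent: they eliminate the momenta on a spanning tree and impose total momentum conservation. On their solution set the $\ell_e^2$ are independent by (i). This proves the claim.

Thus ${\cal K}$ is smooth at this point and the $g_s$ are part of a coordinate system. Let $W$ be the irreducible component of $\{g=0\}$ through the point. It projects dominantly to $K_n$, and a component of its fiber is birational to $X\times(\mathbb{C}^*)^I$. The extra factors are the little group scalings of the edges.

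For each edge we have
\begin{equation}
d^2\lambda_h\,d^2\lt_h\doteq d^4\ell_e\,\delta(\ell_e^2)\wedge\dlog\lambda_h^1 ,
\end{equation}
and for the whole graph $\prod_e d^4\ell_e\prod_v\delta^4(P_v)\doteq d^{4L}\ell\;\delta^4(\sum_{\rm ext}k_i)$. It follows that for any function $f$ on ${\cal K}$ which is holomorphic at a generic point of $W$,
\begin{equation}
\Res_W\frac{f\,\prod_v\nu_v}{g_1\cdots g_{4I}}
\doteq f\;\nu_n\wedge\Res_X\frac{d^{4L}\ell}{\prod_e\ell_e^2}\wedge\prod_e\dlog\lambda^1_h .
\label{eq:measure}
\end{equation}
We compute $\Res_W$ one step at a time along the chain
\begin{equation}
{\cal K}\supset W_1\supset W_2\supset\cdots\supset W_{4I}=W,
\label{eq:flag}
\end{equation}
where $W_s$ is the component of $\{g_1=\cdots=g_s=0\}$ containing $W$.

\subsection{The Sum Over States}

With the identifications (\ref{eq:g}), the sum over the supermultiplet on an edge is performed by setting $\tilde\eta_{h'}=-\tilde\eta_h$ and integrating over $\tilde\eta_h$. After the Fourier transform, this means setting
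\begin{equation}
\eta_{h'}=-\eta_h,\qquad \chi_{h'}=\chi_h
\end{equation}
and integrating over $d^2\eta_h\,d^2\chi_h$. We use this rule to define $F$ as a rational function on all of ${\cal K}$. By (ii) it is holomorphic at a generic point of $W$.

From now on $\Psi=\bigwedge_v\Psi_v$, while $\beta$ and $\vartheta^\mu$ without a subscript refer to the $n$ external legs. Multiplying the equations (\ref{eq:tree}) for all vertices gives
\begin{equation}
\prod_v A_v\,\nu_v=\Big[\Psi\wedge\exp\sum_v\beta_v\Big]_{\rm top}.
\end{equation}
After the Grassmann variables are identified, the exponent is
\begin{equation}
\sum_v\beta_v=\beta+\sum_e\left(\eta_h\cdot d(\lambda_h-\lambda_{h'})+\chi_h\cdot d(\lt_h+\lt_{h'})\right).
\end{equation}
Each Grassmann integration brings down the differential of one of the functions (\ref{eq:g}). Since $\dim{\cal K}-\deg\Psi=2n+4I$, the remaining form degree selects $\beta^{2n}$. Therefore
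\begin{equation}
F\,\prod_v\nu_v\doteq dg_1\wedge\cdots\wedge dg_{4I}\wedge\Psi\wedge\beta^{2n}.
\label{eq:statesum}
\end{equation}
Maximal supersymmetry is essential here, because it provides exactly one Grassmann variable for each gluing equation.

\subsection{Inserting Loop Momenta}

Define $\Theta^\mu=\sum_v\vartheta_v^\mu$ on ${\cal K}$, and regard it as an operator acting by the wedge product. Equations (\ref{eq:ward}) and (\ref{eq:iota}) give
\begin{equation}
\Theta^\mu\,\Psi=0,\qquad \iota_h\,\Theta^\mu+\Theta^\mu\,\iota_h=p_h^\mu
\end{equation}
for every leg $h$ of every vertex. Moving $\Theta^\mu$ to the right through a string of contractions, we get
\begin{equation}
\Theta^\mu\,\iota_{h_1}\cdots\iota_{h_r}\Psi
=\sum_{s=1}^r(-1)^{s-1}\,p_{h_s}^\mu\;
\iota_{h_1}\cdots\iota_{h_{s-1}}\iota_{h_{s+1}}\cdots\iota_{h_r}\Psi .
\end{equation}
This is the recursion for expanding a determinant along a row. By induction on $r$,
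\begin{equation}
\Theta^{\mu_r}\wedge\cdots\wedge\Theta^{\mu_1}\wedge\iota_{h_1}\cdots\iota_{h_r}\Psi
=\det\big(p_{h_s}^{\mu_t}\big)_{s,t=1}^r\;\Psi ,
\label{eq:det}
\end{equation}
which generalizes (\ref{eq:key}).

Choose $h_1,\ldots,h_r$ and $\mu_1,\ldots,\mu_r$ so that the determinant restricts to $\Delta$ on $W$, and call it $\Delta$ on all of ${\cal K}$. Combining (\ref{eq:statesum}) with (\ref{eq:det}) gives
\begin{equation}
\frac{\Delta\,F\,\prod_v\nu_v}{g_1\cdots g_{4I}}
\doteq\Big(\bigwedge_{s=1}^{4I}\dlog g_s\wedge\iota_{h_1}\cdots\iota_{h_r}\Psi\Big)
\wedge\Big(\Theta^{\mu_1}\wedge\cdots\wedge\Theta^{\mu_r}\wedge\beta^{2n}\Big).
\label{eq:split}
\end{equation}
The first factor is a $\dlog$ form. The second is polynomial in the spinors and their differentials.

\subsection{Taking The Residue}

Let $\Xi$ be a $\dlog$ form on ${\cal K}$ and let $\varphi$ be a polynomial form. Applying (\ref{eq:tame}) at each step of (\ref{eq:flag}) shows that
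\begin{equation}
\Res_W(\Xi\wedge\varphi)=(\Res_W\Xi)\wedge\varphi|_W ,
\label{eq:rule}
\end{equation}
and that $\Res_W\Xi$ is a $\dlog$ form on $W$. This remains true when some of the $\alpha_s$ vanish or diverge on $W$. Hence no special treatment is needed for cuts that lie inside a spurious pole of a BCFW term.

On $W$ the two ends of each internal edge cancel in $\Theta$, because
\begin{equation}
\big(\lt_h\,d\lambda_h+\lt_{h'}\,d\lambda_{h'}\big)\big|_W=0 .
\end{equation}
Therefore $\Theta^\mu|_W=\vartheta^\mu$. Taking the residue of (\ref{eq:split}) and using (\ref{eq:measure}) with $f=\Delta F$, we arrive at
\begin{equation}
\nu_n\wedge\Delta\,\Omega_X\wedge\prod_e\dlog\lambda_h^1
\;\doteq\;\Xi_\Delta\wedge\vartheta^{\mu_1}\wedge\cdots\wedge\vartheta^{\mu_r}\wedge\beta^{2n},
\label{eq:main}
\end{equation}
where
\begin{equation}
\Xi_\Delta=\Res_W\Big(\bigwedge_{s=1}^{4I}\dlog g_s\wedge\iota_{h_1}\cdots\iota_{h_r}\Psi\Big)
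\end{equation}
is a $\dlog$ form. Every other factor on the right of (\ref{eq:main}) is pulled back from the space $K_n$ of external spinors.

\subsection{Final Result}

It remains to fix the external spinors. Take a good model $(\bar W,B)$ for the functions appearing in $\Xi_\Delta$, on which the projection to a projective closure of $K_n$ is holomorphic. Over $K_n$, the right side of (\ref{eq:main}) is holomorphic outside $B$ and has at most simple poles on $B$.

Apply generic smoothness (Sard's theorem) to the projection from $\bar W$ and from each intersection of components of $B$. Over a generic point of $K_n$ all these maps are submersions. Thus, near any point of the fiber, the local equations of $B$ and the coordinates of $K_n$ are part of a single coordinate system. The fiber is smooth and projective, and $B$ meets it in a divisor with normal crossings.

Dividing (\ref{eq:main}) by $\nu_n$ now leaves a top form on the fiber with at most simple poles on this divisor. By (F2),
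\begin{equation}
\Delta\,\Omega_X\wedge\prod_e\dlog\lambda_h^1
\end{equation}
is logarithmic on $X\times(\mathbb{C}^*)^I$. For any divisor $E$ of $X$, the order of its pole on $E\times(\mathbb{C}^*)^I$ equals that of $\Delta\,\Omega_X$ on $E$. Hence $\Delta\,\Omega_X$ is logarithmic.

Suppose now that $\Omega_X$ has a pole on a divisor $E$. If some $\ell_j^\mu$ also had a pole on $E$, then $\ell_j^\mu\Omega_X$ would have at least a double pole, which we have just excluded. So all loop momenta are finite at a generic point of $E$, and there is no pole at infinity. Moreover,
\begin{equation}
\Delta|_E\;\Res_E\Omega_X=\Res_E(\Delta\,\Omega_X)
\end{equation}
is logarithmic for every minor, by (F2). The same argument therefore applies to $\Res_E\Omega_X$, and by induction to all iterated residues. This completes the proof of Theorem 1.

The theorem also gives a rate of decay. If some minor grows like $\tau^w$ near a divisor with local equation $1/\tau=0$, then
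\begin{equation}
\Omega_X=O(\tau^{-w})\,\frac{d\tau}{\tau}\wedge(\hbox{holomorphic form}).
\label{eq:decay}
\end{equation}

\section{The Linear Equations}

We now turn to the method of \cite{Cachazo}. Let $\Phi_1,\ldots,\Phi_M$ be arbitrary rational $d$-forms on a cut $X$. In practice they are the cuts of the integrands in an ansatz. We want to decide when
\begin{equation}
\sum_j c_j\,\Phi_j=\Omega_X .
\label{eq:match}
\end{equation}

Choose a good model $(\bar X,B)$ for the $\Phi_j$, the loop momenta and $\Omega_X$. There are finitely many helicity and color components, so one model serves for all of them. We enlarge $B$ so that $\bar X\setminus B$ is an open subset of $X$ on which (i) holds.

A {\it stratum} $S$ is either $\bar X$ or a connected component of an intersection of components of $B$. It is smooth and projective. A logarithmic form has an iterated residue $\Res_S$ on it, with $\Res_{\bar X}$ the identity. Call a component of $B$ {\it infinite} if some loop momentum has a pole on it. Call a stratum {\it finite} if it is not contained in an infinite component.

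Let $p_g(S)$ be the number of independent holomorphic top forms on $S$. It equals one for a point or an elliptic curve, and zero for a rational variety of positive dimension. By (F3) we can choose cycles $\gamma_{S,1},\ldots,\gamma_{S,p_g(S)}$ in $S$, avoiding the smaller strata, on which the period matrix of these forms is invertible. The role of the numbers $p_g(S)$ as obstructions to recovering a logarithmic form from point residues is known from Hodge theory, see \cite{BD}.

Circling the components of $B$ through $S$, and then the cut propagators, turns $\gamma_{S,i}$ into a compact $4L$-dimensional contour. When $S$ is a point this is a torus $T^{4L}$, and the integral is a leading singularity in the sense of \cite{Cachazo}. When $S$ is an elliptic curve it is one in the sense of \cite{elliptic}.

\begin{theorem}
Equation (\ref{eq:match}) holds if and only if the following two sets of linear equations hold.
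\begin{itemize}
\item[(a)] The form $\sum_jc_j\Phi_j$ has no pole on the infinite components of $B$, and at most simple poles on the others.
\item[(b)] For every finite stratum $S$ and every $i=1,\ldots,p_g(S)$,
\begin{equation}
\sum_j c_j\oint_{\gamma_{S,i}}\Res_S\Phi_j=\oint_{\gamma_{S,i}}\Res_S\Omega_X ,
\label{eq:linear}
\end{equation}
where the $\Phi_j$ have first been replaced by a basis of the combinations that satisfy (a).
\end{itemize}
\end{theorem}

To prove this, note that $\Omega_X$ has the pole structure described in (a), by Theorem 1. Hence (\ref{eq:match}) implies both (a) and (b).

Conversely, assume (a) and (b), and set $\Phi=\sum_jc_j\Phi_j-\Omega_X$. By (a) and Theorem 1, $\Phi$ is logarithmic and has no pole on an infinite component. If $\Phi\neq0$, choose a stratum $S$ of least dimension with $\Res_S\Phi\neq0$. Every component of $B$ containing $S$ must be a pole of $\Phi$, so $S$ is finite. The form $\Res_S\Phi$ has at most simple poles on the smaller strata, and its residues there vanish by the choice of $S$. It is therefore a non-zero holomorphic form on $S$. One of its periods on the $\gamma_{S,i}$ is then non-zero, contradicting (b). This proves Theorem 2.

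The equations (a) are homogeneous and can be imposed before any amplitude is computed. Helicities and colors appear only on the right of (\ref{eq:linear}). The universal structure observed in \cite{Cachazo} thus extends to a system that is complete for every cut.

If all finite strata of positive dimension are rational, only points contribute to (b). The tori of the original method then suffice. Otherwise the additional periods can be necessary. For example, the cut of the ten-particle scalar double box is a holomorphic differential \cite{CHL}, which no residue at a point can detect.

\subsection{Residue Theorems}

For a cut of dimension one, Theorem 1 and Cauchy's theorem give
\begin{equation}
\sum_{x\in\bar X:\ \ell(x)\ {\rm finite}}\Res_x\Omega_X=0 .
\end{equation}
The same is true on every one dimensional stratum of a larger cut. Identities of this kind were checked case by case in \cite{BHT}, where there were 8 for MHV amplitudes at two loops and 247 at three loops. We now see that they hold for all loop orders and helicities.

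\section{Multi-Particle Cuts}

The larger minors carry information beyond the absence of poles at infinity. We illustrate this with two trees joined by $L+1$ edges, where $L\geq2$ and each tree has at least two external legs. Write $\ell_e=\rho_e\tilde\rho_e$ with $\rho_e=(1,x_e)$ for $e=0,\ldots,L$. Momentum conservation determines $\tilde\rho_0$ and $\tilde\rho_1$, and
\begin{equation}
\Omega_X\doteq F\;\frac{dx_0\cdots dx_L\;d^2\tilde\rho_2\cdots d^2\tilde\rho_L}{(x_0-x_1)^2}.
\label{eq:multi}
\end{equation}

\subsection{Chiral Shifts}

Consider a generic shift $\tilde\rho_e\to\tilde\rho_e+t\,b_e\,\tilde\xi$ with $\sum_eb_e\rho_e=0$. Introduce coordinates by
\begin{equation}
\tilde\rho_2=\tau\,(1,y),\qquad \tilde\rho_e=\tau u_e\,(1,y)+(0,w_e)\quad{\rm for}\quad e\geq3 .
\end{equation}
As $t\to\infty$, the coordinate $\tau$ grows linearly in $t$, while $y$, $u_e$ and $w_e$ tend to generic finite values. The measure multiplying $F$ in (\ref{eq:multi}) behaves as $\tau^L\,d\tau/\tau$. The minor
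\begin{equation}
\ell_1^{1\dot1}\ell_2^{2\dot1}-\ell_1^{2\dot1}\ell_2^{1\dot1}
=(x_2-x_1)\,\tilde\rho_1^{\dot1}\tilde\rho_2^{\dot1}
\end{equation}
grows like $\tau^2$. Equation (\ref{eq:decay}) then gives
\begin{equation}
F=O(t^{-L-2})
\label{eq:chiral}
\end{equation}
for all multiplicities, helicities and color structures. This is the exponent found for four particles at low loop orders in \cite{EHPT}.

\subsection{Saturation Of The Bounds}

Take an MHV tree with external gluons $1^-,2^-$ and an $\overline{\rm MHV}$ tree with external gluons $3^+,4^+$. A single assignment of internal states contributes, and
\begin{equation}
F\doteq\frac{\langle1,2\rangle^3}{\langle2,\rho_0\rangle\langle\rho_0,\rho_1\rangle\cdots\langle\rho_L,1\rangle}\;
\frac{[3,4]^3}{[4,\tilde\rho_L][\tilde\rho_L,\tilde\rho_{L-1}]\cdots[\tilde\rho_0,3]} .
\end{equation}
Under the chiral shift each of the $L+2$ square brackets in the denominator grows linearly. Thus (\ref{eq:chiral}) is attained for every $L\geq2$.

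Next let $L\geq4$, and scale $\tilde\rho_2,\ldots,\tilde\rho_L$ by $\tau$ in generic directions. The leading terms of the $\ell_e$ are at least five generic null vectors with zero sum. They span four dimensions, so a $4\times4$ minor grows like $\tau^4$. Theorem 1 requires $\Omega_X$ to fall at least as fast as $d\tau/\tau^5$.

In the example, $L$ brackets grow like $\tau^2$ and two grow like $\tau$, so $F\sim\tau^{-2L-2}$. The measure behaves as $\tau^{2L-2}\,d\tau/\tau$, and the product is exactly $d\tau/\tau^5$. Together with (\ref{eq:triple}), this shows that the bounds from minors of orders one, two and four are all attained.

\section{A Peek At ${\cal N}=8$ Supergravity}

The extension of the method to ${\cal N}=8$ supergravity was suggested in \cite{Cachazo}. That theory does have poles at infinity \cite{BHLST,BHT}, but its singularities at finite momenta were conjectured to be logarithmic \cite{BHLST,HT}. The argument offered in \cite{BHLST} uses the double copy of loop integrands. On cuts the double copy of trees is enough, and Theorem 1 supplies the gauge theory input.

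\begin{theorem}
Let $X$ satisfy (i), and let it satisfy (ii) for all orderings and degrees of the gauge theory trees. Then the cut of ${\cal N}=8$ supergravity on $X$ has at most a simple pole on every divisor on which the loop momenta are finite.
\end{theorem}

A supergravity state is a pair of SYM states. Up to normalization, the tree amplitudes are \cite{BCJ}
\begin{equation}
M_m=\sum_{\sigma\in S_{m-2}}n(1,\sigma,m)\,A_m(1,\sigma,m).
\end{equation}
Here $A_m$ depends on the first member of each pair, and the color-dual numerators $n$ depend on the second. The numerators can be chosen polynomial in the momenta and linear in each polarization vector or gluino wave function. Such numerators were constructed in ten dimensions in \cite{MSS}, and we use their dimensional reduction.

The sum over states factorizes into the two copies, so
\begin{equation}
\Omega_X^{\rm grav}=\sum_{\{\sigma_v\}}N_{\{\sigma_v\}}\,\Omega_{X,\{\sigma_v\}},
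\qquad N_{\{\sigma_v\}}=\sum_{\rm states}\prod_v n_v .
\end{equation}
Each $\Omega_{X,\{\sigma_v\}}$ is logarithmic by Theorem 1. It remains to show that the rational functions $N_{\{\sigma_v\}}$ have no pole on a divisor $y=0$ where the loop momenta are finite.

Near a generic point of the divisor, each $\ell_e$ is $y^{w}$ times a non-vanishing holomorphic null vector, for some $w\geq0$. Choose its spinors to be $y^{w/2}$ times non-vanishing holomorphic spinors. The gluino wave functions are proportional to these spinors, so they are bounded, and the scalar wave functions are constant. In the polarization vectors
\begin{equation}
\frac{\xi\,\lt}{\langle\xi,\lambda\rangle},\qquad\frac{\lambda\,\tilde\xi}{[\lt,\tilde\xi]}
\end{equation}
the powers of $y$ cancel, so they are bounded for generic constant reference spinors. Hence $N_{\{\sigma_v\}}$ is bounded and has no pole. This proves Theorem 3.

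\section{Conclusions}

We have shown that every cut of ${\cal N}=4$ SYM into tree amplitudes is logarithmic, and remains so after multiplication by any minor of the loop momenta. The absence of poles at infinity and the completeness of the leading singularity equations on each cut follow. Neither planarity nor dual conformal symmetry was used. The behavior at infinity comes from the supersymmetry Ward identity (\ref{eq:ward}), contracted with the little group generators of the internal lines.

Our results concern four-dimensional cuts. They decide whether a given ansatz has the correct cuts, but they do not construct an ansatz large enough to have a solution. Nor do they show that the uncut non-planar integrand can be expanded in local diagrams that are individually logarithmic and free of poles at infinity. Terms that vanish for four-dimensional loop momenta, which can matter in dimensional regularization, require separate information.

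It would be interesting to impose the conditions from all the minors on non-planar bases at three and four loops. These conditions are homogeneous and independent of helicity, so they can reduce a basis before any matching is done. It would also be interesting to know whether (\ref{eq:det}) is related to the hidden non-planar symmetry anticipated in \cite{ABCT,BHLST2}.

\end{document}
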